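\documentclass[pre,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\qed}{\hfill$\square$}
\begin{document}
\title{Coherence Resonance with Arbitrarily Many Peaks in an Autapse Neuron Model with Time Delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyse the noise driven firing of an excitable leaky integrate-and-fire neuron that inhibits itself through one delayed synapse, an {\it autapse}. We prove that the number of peaks in the coherence of its spike train, as a function of the noise intensity, can be made arbitrarily large, together with their heights and contrasts. When the delay is long compared with the membrane time constant, the coherence curve is obtained in closed form. The peaks correspond to regular firing with different numbers of spikes in the delay line. The troughs correspond to repeating groups of unevenly spaced spikes, whose intervals are uniformly distributed on a simplex. A change of the delay alone can switch the coherence on or off independently at any number of noise levels.
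\end{abstract}
\maketitle

Noise does not always degrade the output of a nonlinear system. It can amplify a weak signal, as in stochastic resonance \cite{gammaitoni}, and it can draw an almost periodic train of pulses from an excitable system that receives no signal at all. The second effect, coherence resonance (CR), appears as a maximum of the regularity of the pulses at an intermediate noise intensity \cite{pikovsky,lindner04}. It occurs even in the leaky integrate-and-fire neuron \cite{pakdaman,lindner02}. Sethia, Kurths and Sen \cite{sethia} found numerically that the coherence curve can have two maxima in a neuron with an autapse, which they modeled as a subcritical Hopf oscillator with delayed feedback, held close to its firing threshold. They traced the two peaks to spikes and to bursts, and observed that the delay decides which is the higher. Simulations have also shown double or multiple resonances in coupled neurons \cite{horikawa}, under correlated input \cite{kreuz} and in bursting neurons \cite{cao,yuan}. Repeated resonances are known as well when the delay is varied in place of the noise \cite{wang,yilmaz}.

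On the analytical side, delayed inhibitory loops are known to support many coexisting spike patterns \cite{foss96,ma}, between which noise causes transitions \cite{foss97}. Exact interval distributions are available when the feedback line carries at most one pulse \cite{vidybida,shchur}, and delay induced bursting has been described by a point process with Poissonian spontaneous spikes \cite{zheng}. These results do not say how many peaks in the noise intensity one autapse can produce, or where they lie. We show here that there is no bound on their number, and we calculate the curve with no restriction on the number of pulses in the line. For this purpose we replace the Hopf oscillator by the leaky integrate-and-fire neuron, and take the autapse to be inhibitory, as are those found on cortical interneurons \cite{tamas}. The membrane potential obeys
\begin{equation}
dv=(1-\varepsilon-v)\,dt+\sqrt{2D}\,dW-g\sum_j\delta(t-t_j-\tau)\,dt ,
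\label{model}
\end{equation}
where time is measured in membrane time constants, $W$ is a Wiener process, $D$ is the noise intensity, $0<g\le1$ is the synaptic strength and $\tau$ is the delay. A spike $t_j$ is emitted whenever $v$ reaches $1$. The potential is then reset to $0$ and held there for a refractory time $t_r\ge0$, during which arriving pulses are lost. For $\varepsilon>0$ and $D=0$ the neuron relaxes to $v=1-\varepsilon$ and never fires, so all of its activity is due to noise.

As in Ref.~\cite{sethia}, coherence is measured by the ratio of the mean to the standard deviation of the interspike intervals $T_j=t_{j+1}-t_j$,
\begin{equation}
R=\langle T\rangle/\sigma_T .
\end{equation}
The averages are taken over an infinitely long spike train, and we shall see that they do not depend on the initial history. Two times govern the result,
\begin{equation}
L=t_r+\tfrac12\ln(1/D),\qquad \ell=t_r+\ln(1/g).
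\end{equation}
Near threshold, $L$ is roughly the interval of the neuron without feedback, and it decreases as the noise grows. A pulse that arrives well within a time $\ell$ after a spike has almost no effect. We consider the limit
\begin{equation}
\tau\to\infty,\qquad L/\tau\to x,\qquad \ell/\tau\to\beta,\qquad 0<\beta<x<1,\qquad 0\le\varepsilon\le e^{-\tau}.
\label{limit}
\end{equation}
It covers a fast membrane with any fixed $g$ and $t_r=\beta\tau$. It also covers a weak synapse $g=e^{-\beta\tau}$ with no refractory time. Below, $\gamma$ is Euler's constant and $\bar\zeta=(\gamma+\ln2)/2$.

\medskip\noindent{\bf Theorem.} {\it In the limit (\ref{limit}), suppose that $n<1/x<n+1$ for an integer $n\ge1$.

(a) If $1-nx<\beta$, then $\langle T\rangle-L-\bar\zeta$ and $\sigma_T-\pi/\sqrt8$ are exponentially small in $\tau$, and
\begin{equation}
R=\frac{\sqrt8}{\pi}\,(L+\bar\zeta)+o(1).
\label{peak}
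\end{equation}

(b) If $1-nx>\beta$, then the vector $(T_j-L,\dots,T_{j+n}-L)/(\tau-nL-\ell)$ converges in law to the uniform distribution on the simplex of $n+1$ nonnegative numbers with sum one, and}
\begin{equation}
R\to\sqrt{\frac{n+2}{n}}\;\frac{1+x-\beta}{1-nx-\beta}.
\label{trough}
\end{equation}

Without feedback, the same calculation gives the monotone curve (\ref{peak}) over this whole range of noise. The autapse preserves that value in the windows $(1-\beta)/n<x<1/n$, where every pulse returns shortly after a spike. Between the windows it cuts troughs $1/(n+1)<x<(1-\beta)/n$, in which $R$ falls from order $\tau$ to order one. There the neuron repeats a group of $n+1$ unevenly spaced spikes with period close to
\begin{equation}
P=\tau+L-\ell ,
\end{equation}
while the shape of the group drifts slowly. The $n$th trough is present exactly when $(n+1)\beta<1$. The number of troughs is therefore $\lceil 1/\beta\rceil-2$, and it grows linearly with the ratio $\tau/\ell$.

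\medskip\noindent{\bf Corollary 1.} {\it Let $N\ge1$, $0<\beta<1/(N+2)$, $\ell=\beta\tau$ and $0<\varepsilon\le e^{-\tau}$. For large $\tau$ the curve $R(D)$ has at least $N$ local maxima. For each $n=2,\dots,N+1$ there is one with
\[
\frac{1-\beta}{n}-o(1)\le\frac L\tau\le\frac1n+o(1),\qquad R\ge\Big(\frac{\sqrt8}{\pi}-o(1)\Big)\frac{\tau}{n},
\]
and these maxima are separated by noise levels at which $R$ stays bounded as $\tau\to\infty$.}

\medskip
To see this, fix a value of $x$ in each of the troughs $1,\dots,N+1$ and maximize $R$ between consecutive values. The maximum exists because $R$ is continuous in $D$, as shown below. Part (a) bounds it from below, and part (b) prevents its position from accumulating inside a trough.

The influence of the delay also goes well beyond the exchange of two peak heights seen in Ref.~\cite{sethia}. Given $N$ suitable noise levels, the delay can realize all $2^N$ patterns of high and low coherence in one and the same neuron.

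\medskip\noindent{\bf Corollary 2.} {\it Let $\lambda_1,\dots,\lambda_N>\lambda_0>0$, with $1/\lambda_1,\dots,1/\lambda_N$ linearly independent over the rationals. Take $\ell=K\lambda_0$, and let $D_i$ be the noise intensity with $L=K\lambda_i$. For every $I\subset\{1,\dots,N\}$ there is a number $\tau_I$ with the following property. If $\tau=K\tau_I$, $\varepsilon\le e^{-\tau}$ and $K\to\infty$, then $R(D_i)\to\infty$ for $i\in I$, while $R(D_i)$ stays bounded for $i\notin I$.}

\medskip
Indeed, Kronecker's theorem provides $\tau_I>\max_i\lambda_i$ whose remainder modulo $\lambda_i$ lies in $(0,\lambda_0)$ for $i\in I$ and in $(\lambda_0,\lambda_i)$ otherwise. These are cases (a) and (b) of the theorem.

We now turn to the dynamical origin of this structure and prove the theorem. We first solve for a single interval. We then show that the spikes in the delay line behave like particles that diffuse on a ring and push one another. This diffusion fills the line with as many spikes as it can hold, and the full line has the statistics stated above. Throughout, $\tau$ is large, $r=\tau-nL$, and $c,C$ denote positive constants that depend only on $x,\beta$ and may change from line to line. Note that $D\le e^{-2(L-\ell)}\le e^{-c\tau}$ and $\varepsilon/\sqrt D\le e^{-(\tau-L)}\le e^{-c\tau}$.

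Let $k_j$, the {\it lag}, be the number of spikes before $t_j$ whose pulses are still travelling at $t_j$. If $\nu_j$ pulses arrive during the $j$th interval, including any that are lost, then $k_{j+1}=k_j+1-\nu_j$. Measured from $t_j$, the first and (for $k_j\ge1$) the second arrival times are
\begin{equation}
s_j=\tau-\sum_{i=1}^{k_j}T_{j-i},\qquad s_j'=s_j+T_{j-k_j}.
\label{arrival}
\end{equation}
With $t$ counted from the end of the refractory time, the classical time change of the Ornstein--Uhlenbeck process \cite{ricciardi} gives
\begin{equation}
1-v(t)=\varepsilon(1-e^{-t})+e^{-t}\big[A(t)-\sqrt D\,B(e^{2t}-1)\big].
\label{solution}
\end{equation}
Here $B$ is a standard Brownian motion independent of the past. The level $A$ starts at $1$, and a pulse arriving at a time $s>t_r$ after the spike raises it by $e^{s-\ell}$.

Suppose first that $\varepsilon=0$. The motion $B$ reaches a fixed level $A/\sqrt D$ at time $A^2/(DZ^2)$, with $Z$ standard normal. This corresponds to an interval $L+\ln A+\xi$, where $\xi=\frac12\ln(Z^{-2}+D/A^2)$. The levels before and after the first pulse thus define two candidate intervals,
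\begin{equation}
\theta_j^0=L+\xi_j^0,\qquad \theta_j^1=L+\varphi(s_j)+\xi_j^1 ,
\end{equation}
with normal variables $Z_j^0,Z_j^1$. The function $\varphi(s)$ equals $\ln(1+e^{s-\ell})$ for $s>t_r$ and $0$ otherwise, so that
\begin{equation}
0\le\varphi(s)-\max(s-\ell,0)\le e^{-|s-\ell|}\le1 .
\label{phi}
\end{equation}
We always have $T_j\ge\theta_j^0$. If $\theta^0_j<s_j$, then $\nu_j=0$ and $T_j=\theta_j^0$. Otherwise $\nu_j\ge1$. In that case $\nu_j=1$ exactly when $\theta_j^1$ precedes the second arrival, and then $T_j=\theta_j^1$. Since $s_j$ is determined by the past, the variables $\zeta_j=-\ln|Z_j^1|$ are independent and identically distributed. Their mean is $\bar\zeta$ and their variance is $\pi^2/8$.

For $\varepsilon\ge0$, Eq.~(\ref{solution}) shows that every interval is at least the value $\theta^0$ built from its own $B$. From any state, an interval longer than $\tau$ therefore has a probability bounded away from zero. Such an interval empties the line, so the spike train regenerates. Hence there is a unique stationary regime, and long time averages converge to their values in it from every initial history. In this regime
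\begin{equation}
\langle T^4\rangle\le C\tau^4 .
\label{moment}
\end{equation}
To verify this, note that $A\le A_*=1+(k_j+1)e^{\tau}$ and $\varepsilon\le\sqrt D$. After the time $\ln(A_*/\sqrt D)$ the neuron therefore fires no later than the Ornstein--Uhlenbeck process $e^{-t}B(e^{2t}-1)$ reaches $2$. So $T_j$ is at most $L+\tau+\ln(k_j+2)$ plus a time with uniformly exponential tails. Moreover, $k_j\ge i$ requires $i$ consecutive intervals to sum to less than $\tau$, while each exceeds $1$ with conditional probability at least $1/2$. Thus $\Pr(k_j\ge i)\le e^{-ci}$ for $i\ge4\tau$, and (\ref{moment}) follows. These bounds and the regeneration probability are locally uniform in $D$. For a given noise path, any finite number of intervals depends almost surely continuously on $D$. It follows that $R$ is continuous in $D$.

The effect of $\varepsilon$ is removed by a coupling. By Girsanov's formula, over a time $\tau$ the relative entropy between the laws of the potential with and without $\varepsilon$ is at most $\varepsilon^2\tau/(4D)\le e^{-c\tau}$. Given the past, we can therefore couple each true interval to one with $\varepsilon=0$ and the same pending pulses, so that the values of $\min(T_j,\tau)$ agree except with probability $e^{-c\tau}$. From now on $\theta_j^i$, $\xi_j^i$ and $\zeta_j$ refer to this coupled interval.

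Fix $\eta>0$ so small that $10n\eta\tau$ is less than each of $\ell$, $r$, $L-r$, $L-\ell$ and $|r-\ell|$. For a tolerance $1\le h\le\eta\tau$, call an interval {\it typical} if the coupling succeeds and $|\xi_j^0|,|\xi_j^1|\le h$. Whatever the past,
\begin{equation}
\Pr(\text{not typical})\le Ce^{-h}+e^{-c\tau}.
\label{atypical}
\end{equation}
A typical interval has $T_j\ge L-h$ and $0\le\xi_j^1-\zeta_j\le De^{2h}\le e^{-c\tau}$. Call an interval {\it good} if it and the $n+1$ intervals before it are typical. Since $(n+1)(L-h)>\tau$, a good interval has $k_j,k_{j+1}\le n$. It has $\nu_j=0$ whenever $s_j>L+h$, and in particular when $k_j=0$. For $k_j\ge1$, Eqs.~(\ref{arrival}) and (\ref{phi}) give $s_j'-\theta_j^1\ge\min(s_j,\ell)-3h$. A good interval therefore obeys
\begin{align}
s_j>3h\ &\Longrightarrow\ \nu_j\le1,\label{rule1}\\
\nu_j=1\ &\Longrightarrow\ T_j=\theta_j^1\ \text{ and }\ s_{j+1}\ge\min(s_j,\ell)-3h.\label{rule2}
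\end{align}

We say that spike $j$ is {\it settled at lag} $k\ge1$ if $k_j=k$ and $\nu_{j-1}=\dots=\nu_{j-k}=1$. If these $k$ intervals are good, then
\begin{equation}
s_j\ge\min(\tau-kL,\ell)-3nh>3h .
\label{settled}
\end{equation}
For if all of them had $s\le\ell$, each lasted at most $L+2h$, and (\ref{arrival}) gives the bound. If one of them had $s>\ell$, we iterate (\ref{rule2}) from there. By (\ref{rule1}), a further good interval either leaves the train settled at the same lag or raises the lag by one. At lag $n$ only the first alternative is possible.

The motion of a settled train is described by a ring of $m\ge2$ particles with circumference $S>0$. Let $y_1,\dots,y_m$ be bounded right continuous paths on $[0,U]$. Put $y_0=y_m-S$, and let $e_a=y_a-y_{a-1}$ be the gaps. Given a continuous path $f=(f_1,\dots,f_m)$ with $f(0)=0$, we call $y$ a {\it $\delta$-ring driven by} $f$ if
\begin{equation}
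y_a=y_a(0)+w_a+p_a,\qquad |w_a-f_a|\le\delta,\qquad e_a\ge-\delta ,
\end{equation}
where $p_a$ is nondecreasing, $p_a(0)=0$, and $e_a\le\delta$ on the support of $dp_a$. We call the points of this support {\it pushes}. With $\delta=0$ and Brownian $f$, the gaps form the reflected Brownian motion that describes a closed cyclic queue in heavy traffic \cite{harrison}. That process and its uniform stationary law are known. We prove the facts we need directly, because the neuron obeys the reflection rule only approximately.

\medskip\noindent{\bf Lemma 1.} {\it (i) There is $C_f$, depending only on $m,S,f$, such that for small $\delta$ any two $\delta$-rings $y,y'$ driven by $f$ satisfy, for all $u\le U$,
\[
\max_a|e_a(u)-e'_a(u)|\le m\max_a|e_a(0)-e'_a(0)|+C_f\delta .
\]
(ii) Every $\delta$-ring driven by $f^*(u)=(Su,0,\dots,0)$ on $[0,1]$ ends with its gaps within $O(\delta)$ of $(S,0,\dots,0)$.}

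\medskip\noindent{\it Proof.} Translate both rings by the same constant so that $y_0'(0)=0$. Put $\kappa=14m\delta/S$ and $z_a=(1-\kappa)y'_a+\kappa aS/m$. All gaps of $z$ are at least $13\delta$. Divide $[0,U]$ into finitely many pieces on which each $f_a$ oscillates by at most $S/(2m)$.

Within one piece, while $y_a$ is not pushed, $y_a-z_a$ grows by at most $\kappa S/(2m)+4\delta=11\delta$. At a push we have $y_a-z_a\le y_{a-1}-z_{a-1}-12\delta$. Let $\Delta$ be the supremum of $y_a-z_a$ over the piece and over $a$. Going back to the last push shows that any value which follows a push within the piece is at most $\Delta-\delta$. Hence $\Delta$ exceeds the maximum at the start of the piece by at most $11\delta$.

Next, $z_a-y'_a=\kappa(aS/m-y'_a)$. This is $O(\delta)$ at $u=0$, and it is bounded above by $O(\delta)$ at all times, since pushes are nonnegative. Adding over the pieces, we find that $\max_a(y_a-y'_a)$ grows by at most $O(\delta)$. The same holds with $y$ and $y'$ exchanged. The spread of $y_a-y_a'$ over $a$ therefore grows by at most $O(\delta)$, which gives (i).

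For (ii), choose nonnegative initial gaps for $y'$ within $O(\delta)$ of those of $y$. Then $y_1'(u)=y_1'(0)+Su$ and $y_a'(u)=\max\{y'_a(0),y'_1(u)\}$ form a $0$-ring driven by $f^*$, whose final gaps are $(S,0,\dots,0)$. Apply (i). \qed

\medskip\noindent{\bf Lemma 2.} {\it Let $h=\sqrt\tau$, $m=k+1$ and $S=1-kx-\beta>0$. Suppose that spike $0$ is settled at lag $k$, and that the intervals $-k\le j<m(\lfloor U\tau^2\rfloor+1)$ are good and have $\nu_j=1$. With $q=\lfloor u\tau^2\rfloor$, put
\begin{equation}
y_a(u)=\frac{t_{qm+a}-q(P+\bar\zeta)-aL}{\tau},\qquad
X_a(u)=\frac1\tau\sum_{i=1}^{q}(\zeta_{im+a-1}-\bar\zeta).
\label{walks}
\end{equation}
Then $e_a(u)=(T_{qm+a-1}-L)/\tau+o(1)$. If $X$ stays within $\delta$ of $f$, then $y$ is a $(\delta+o(1))$-ring driven by $f$. The $o(1)$ bounds are deterministic.}

\medskip\noindent{\it Proof.} Since $t_j+s_j=t_{j-k}+\tau$, Eq.~(\ref{rule2}) can be written as
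\begin{equation}
t_{j+1}=t_{j+1-m}+P+\xi_j^1+\psi_j,\qquad \psi_j=\varphi(s_j)-(s_j-\ell).
\label{recursion}
\end{equation}
Here $\tau-kL>\ell$, so (\ref{settled}) gives $s_j\ge\ell-3nh$, and (\ref{phi}) gives $0\le\psi_j\le3nh+1$. The formula for $e_a$ is exact for $a\ge2$. For $a=1$ it follows from $t_{qm+m}=t_{qm}+P+O(h)$ and $(P-mL)/\tau\to S$. In particular $e_a\ge-o(1)$.

If $s_j<\ell+h$, then $T_j\le L+3h$, so the corresponding gap is $o(1)$, and we count $\psi_j/\tau$ as a push. Otherwise $\psi_j\le e^{-h}$. These remaining terms and the differences $\xi^1_j-\zeta_j$ add up to $o(1)$ over $O(\tau^2)$ steps, and we include them in $w_a$. \qed

\medskip
By Donsker's theorem \cite{billingsley}, the walks $X_a$ converge to independent Brownian motions with variance $\pi^2/8$ per unit time. We use this first to show that, among the many patterns the line can hold, the noise selects those with the largest lag.

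\medskip\noindent{\bf Lemma 3.} {\it Let $G_j$ be the event that spike $j$ is settled at lag $n$. In the stationary regime, $\Pr(G_j)\ge1-e^{-c\tau}$.}

\medskip\noindent{\it Proof.} We claim that, from any state, a spike settled at lag $n$ occurs within $J=C\tau^2$ intervals with probability at least $\exp(-C\tau^{1/4})$. Take $h=\sqrt\tau$ and $d_0=\frac18\ln\tau$. Call an interval {\it ordinary} if it is typical and $\xi^0\ge-d_0$. By (\ref{atypical}) and the Gaussian tail, this fails with conditional probability $o(\tau^{-2})$. We begin by requiring $n+1$ ordinary intervals, and then alternate two stages.

The first stage settles the train without lowering the lag. Let $d$ be the larger of $d_0$ and the greatest shortfall $L-T_i$ since the beginning. Require the next interval to be typical, with
\begin{equation}
\xi_j^1\le-d-1,\qquad \xi_j^0\ge-d-2 .
\label{short}
\end{equation}
If $k_j=0$, then $\nu_j=0$. If $k_j\ge1$, then $\theta_j^1<s_j+L-d\le s_j'$, so $\nu_j\le1$. In either case the lag does not fall, and $d$ grows by at most $2$. We repeat this requirement until the train is settled. At lag $k\ge1$, within $k$ such intervals the train either settles or raises its lag, which cannot exceed $n$. The whole construction therefore uses at most $n^2+1$ intervals of this kind, and $\rho=e^{d+1}\le C\tau^{1/8}$ throughout. As $D$ is exponentially small, each of them has conditional probability at least
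\[
\Pr(|Z|\ge2\rho)-\Pr(|Z|>e\rho)-Ce^{-\sqrt\tau}\ge\exp(-C\tau^{1/4}).
\]

The second stage raises the lag of a train settled at $k<n$. Here $S=1-kx-\beta\ge(x-\beta)+(1-nx)$. Fix a small $\delta>0$. Consider the event that the next $m(\lfloor\tau^2\rfloor+1)$ intervals are ordinary and that the walks $X$ stay within $\delta$ of $f^*$ on $[0,1]$. Its probability is at least $c$, because Wiener measure gives positive mass to every uniform neighborhood of $f^*$. Suppose that on this event the lag never rises. By (\ref{rule1}) and (\ref{settled}), all these intervals then have $\nu_j=1$. Lemmas 2 and 1(ii) produce one with $T_j-L\ge(S-C\delta)\tau$. But $\nu_j=1$ forces $s_j\le L+h$, and so $T_j-L\le L-\ell+3h=(x-\beta+o(1))\tau$. For $C\delta<1-nx$ this is a contradiction. Hence the lag rises, and at that spike we return to the first stage.

After at most $n$ passes through the two stages the train is settled at lag $n$. Multiplying the conditional probabilities proves the claim.

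Now take $h=\eta\tau$. If $G_j$ holds and the intervals $j-2n-1,\dots,j$ are typical, then $G_{j+1}$ holds, as noted after (\ref{settled}). Thus $\Pr(G_j\setminus G_{j+1})\le e^{-c\tau}$. By stationarity, $\Pr(G_{j+1}\setminus G_j)$ has the same value. Counting entrances into the settled state during $J$ intervals gives
\[
\big(1-\Pr(G_j)\big)\exp(-C\tau^{1/4})\le Je^{-c\tau},
\]
which proves the lemma. \qed

\medskip\noindent{\it Proof of the theorem.} In case (a), take $h=\eta\tau$. Except with probability $e^{-c\tau}$, the event $G_0$ holds and the intervals $-2n-1,\dots,0$ are typical. Then $\nu_0=1$ and $s_0\le r+nh\le\ell-c\tau$. By (\ref{phi}) and (\ref{rule2}),
\[
T_0=L+\zeta_0+O(e^{-c\tau}).
\]
The Cauchy--Schwarz inequality and (\ref{moment}) control the exceptional event, so that $\langle(T_0-L-\zeta_0)^2\rangle\le e^{-c\tau}$. The mean and variance of $\zeta_0$ now give (a).

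In case (b), put $m=n+1$ and $S=1-nx-\beta$, and fix an integer $U$. By Lemma 3 and (\ref{atypical}), the hypotheses of Lemma 2 hold with $k=n$ with probability tending to one.

We compare the neuron with an exclusion process \cite{spitzer}. Let $m$ particles on the ring have nonnegative gaps that are multiples of $\alpha=S/\lceil\tau\rceil$. Each attempts a backward step $\alpha$ at rate $\pi^2/(8\alpha^2)$, and the step is blocked if its gap is zero. Every gap vector has as many incoming as outgoing transitions. The uniform law on gap vectors is therefore stationary, and we start the process in it. After removal of the common mean drift this process is a ring, whose pushes are the blocked steps. Its centered Poisson driving terms converge to the same Brownian motion as $X$.

By Skorokhod's representation \cite{billingsley}, we may couple the two systems so that, with probability tending to one, both are $o(1)$-rings driven by one Brownian path $f$ on $[0,U]$. Fix a small $\delta>0$. The increments of $f$ on the $U$ unit time intervals are independent, and each stays within $\delta$ of $f^*$ with some probability $p_\delta>0$. At the end of such a unit interval the two gap vectors agree to $O(\delta)$, by Lemma 1(ii). By Lemma 1(i) they still agree to $O(\delta)+o(1)$ at time $U$, where the constant in $O(\delta)$ does not depend on $U$ or $f$. The probability that no such unit interval occurs is $(1-p_\delta)^U$.

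At time $U$ the gaps of the exclusion process are uniform on the lattice simplex. Those of the neuron are, up to $o(1)$, the values of $(T-L)/\tau$ for $m$ consecutive stationary intervals. Letting $\tau\to\infty$, then $U\to\infty$, and then $\delta\to0$ proves the convergence in law.

A coordinate of the uniform distribution on the unit simplex has mean $1/m$ and variance $(m-1)/[m^2(m+1)]$. By (\ref{moment}) the first two moments converge, so
\[
\frac{\langle T\rangle}{\tau}\to x+\frac Sm=\frac{1+x-\beta}{m},\qquad
\frac{\sigma_T}{\tau}\to\frac Sm\sqrt{\frac{m-1}{m+1}} .
\]
Their ratio is (\ref{trough}). \qed

\medskip
In summary, one delayed inhibitory synapse can split the coherence resonance of a single neuron into arbitrarily many peaks. The ratio $\tau/\ell$ sets their number, and the conditions $\tau\approx nL(D)$ set their positions. The curve is given by Eqs.~(\ref{peak}) and (\ref{trough}), and a suitable delay selects any desired subset of rationally independent noise levels in the sense of Corollary 2. The mechanism is that noise fills the delay line to capacity, and the time left over is either absorbed just after a spike or shared at random among the intervals. These results are asymptotic and concern a neuron very close to threshold. They do not resolve the narrow transitions at $x=1/n$ and $x=(1-\beta)/n$, and they leave open how many peaks the Hopf model of Ref.~\cite{sethia} can have. They do show that several maxima in a measured coherence curve need not signal several kinds of excitation, since one kind of spike and one delay are enough to produce them.

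\end{document}
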